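\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Diff}{\operatorname{Diff}(S^1)}
\newcommand{\Mob}{\text{\rm M\"ob}(S^1)}
\newcommand{\Sp}{\operatorname{Sp}_0}
\newcommand{\tr}{\operatorname{tr}}

\title{A resolvent proof of the period mapping theorem for $\operatorname{Diff}(S^1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nag's theorem says that the period mapping $\Pi$, from the circle diffeomorphisms modulo M\"obius maps to Segal's infinite-dimensional Siegel disc, is injective, equivariant, holomorphic and isometric. We give a short self-contained proof. The period matrix of $\phi$ is a block of $(I-\Lambda_\phi)^{-1}$, where $\Lambda_\phi$ is built from the smooth kernel $\log|(\phi(z)-\phi(w))/(z-w)|$. This one formula constructs $\Pi$, places its values in the Siegel disc, and shows that it is smooth and injective. One differentiation finishes the proof.
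\end{abstract}

\maketitle

\section*{Introduction}

Consider the group $\Diff$ of smooth sense-preserving diffeomorphisms of the circle, and the space $M$ of cosets $[\phi]=\Mob\circ\phi$. This space carries a right-invariant complex structure $J$ and K\"ahler metric $g$, which Nag and Verjovsky \cite{NV} identified with those of universal Teichm\"uller space. Segal's symplectic representation of $\Diff$ \cite{Se} leads to a period mapping $\Pi$ from $M$ to the Siegel disc $(D_\infty,h)$, studied by Kirillov and Yuriev \cite{KY} and by Nag \cite{N}. The main result of \cite{N}, which we reprove, is that \emph{$\Pi$ is injective and equivariant, and immerses $(M,J,g)$ holomorphically and isometrically in $(D_\infty,h)$}.

The formal derivative of $\Pi$ is easy to find. The work lies in showing that $\Pi$ exists, is one-to-one, and is differentiable in the Hilbert--Schmidt norm. Usually one writes $\Pi=\overline BA^{-1}$, where $A$ and $B$ are blocks of the operator $f\mapsto f\circ\phi$, and gives a separate argument for each point. That operator is nowhere norm continuous in $\phi$ \cite{LS}, and the proofs of holomorphy in \cite{TT,LS} pass through conformal welding and Grunsky operators.

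We obtain all these points together from the formula
\begin{equation}\label{main}
\begin{pmatrix}I&\overline Z\\ Z&I\end{pmatrix}=(I-\Lambda_\phi)^{-1},
\qquad Z=\Pi([\phi]).
\end{equation}
Here $\Lambda_\phi$ is an explicit Hilbert--Schmidt operator that depends smoothly on $\phi$, and the inverse exists because $I-\Lambda_\phi\ge\frac12$. The tools are Fourier series, change of variables and elementary Hilbert space theory. Only definitions are taken from the literature.

Up to signs, $\Lambda_\phi$ is the operator of Fan, Viklund and Wang \cite{FVW}. Our debts to their paper and to others are set out in \S4.

\section{A formula for $\Pi$}

We work with smooth complex functions on $S^1$ modulo constants. A prime denotes $d/d\theta$, and $f_\pm$ are the parts of $f$ with positive and negative frequencies. Put
\begin{equation}\label{forms}
\langle f,k\rangle=\sum_{n\ne0}|n|\,\hat f(n)\overline{\hat k(n)},
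\qquad
[f,k]=\frac1{2\pi i}\int_{S^1}\bar k\,df=\langle f_+-f_-,k\rangle .
\end{equation}
The completion under the first form is a Hilbert space $H=H_+\oplus H_-$, with orthonormal basis $e_n=z^n/\sqrt{|n|}$, $n\neq0$. The second form is the Hermitian version of Segal's symplectic form $\int f\,dk$. By change of variable, it is preserved by $T_\phi f=f\circ\phi$ for every $\phi\in\Diff$.

For an operator $Z$ write $\overline Zf=\overline{Z\bar f}$. The Siegel disc is
\[
D_\infty=\{Z\colon H_+\to H_-\ \text{Hilbert--Schmidt}:\ Z^*=\overline Z,\ \ I-\overline ZZ>0\}.
\]
The condition $Z^*=\overline Z$ says that the matrix $\langle Ze_p,e_{-q}\rangle$ is symmetric, so $D_\infty$ is an open set in a complex Hilbert space. The restricted symplectic group $\Sp$ consists of the bounded automorphisms of $H$ that commute with conjugation, preserve $[\ ,\ ]$, and have Hilbert--Schmidt off-diagonal blocks. It acts on $D_\infty$ by moving graphs.

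By definition, \emph{$\Pi([\phi])$ is the point of $D_\infty$ whose graph is $T_\phi H_+$}. We shall prove that this makes sense. Set
\begin{equation}\label{kernel}
L_\phi(z,w)=\log\left|\frac{\phi(z)-\phi(w)}{z-w}\right|,
\qquad
\langle\Lambda_\phi f,k\rangle=\frac1{4\pi^2}\iint L_\phi(z,w)\,df(z)\,d\bar k(w).
\end{equation}

\begin{lemma}
Formula \eqref{kernel} defines a self-adjoint Hilbert--Schmidt operator $\Lambda_\phi$ that commutes with conjugation. It depends smoothly on $\phi$ in the Hilbert--Schmidt norm, and for smooth $f,k$,
\begin{equation}\label{gram}
\langle f\circ\phi^{-1},k\circ\phi^{-1}\rangle=\langle(I-2\Lambda_\phi)f,k\rangle .
\end{equation}
\end{lemma}

\begin{proof}
For $|x-y|<2\pi$ we have
\[
\frac{\phi(e^{ix})-\phi(e^{iy})}{e^{ix}-e^{iy}}
=\frac{x-y}{e^{ix}-e^{iy}}\int_0^1\phi'\bigl(e^{i(y+s(x-y))}\bigr)\,ds .
\]
So taking the difference quotient is a bounded linear map from $C^2(S^1)$ to $C^1(S^1\times S^1)$. The quotient of a diffeomorphism has no zeros, and $\log|\cdot|$ is a smooth map on the zero-free elements of the Banach algebra $C^1$. Hence $L_\phi\in C^1$ depends smoothly on $\phi$.

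For any $C^1$ kernel $L$, the matrix entries $\langle\Lambda e_m,e_n\rangle$ given by \eqref{kernel} are $\pm\sqrt{|mn|}\,\hat L(-m,n)$. By Parseval's identity,
\[
\sum|mn|\,|\hat L(m,n)|^2\le\sum(m^2+n^2)\,|\hat L(m,n)|^2\le\sup|\nabla L|^2 .
\]
Thus $L\mapsto\Lambda$ is a bounded linear map into the Hilbert--Schmidt operators. As $L_\phi$ is real and symmetric, $\Lambda_\phi$ is self-adjoint and commutes with conjugation.

Finally, the $L^2$ expansion $-2\log|z-w|=\sum_{n\ne0}z^{-n}w^n/|n|$ gives
\[
\langle f,k\rangle=-\frac1{2\pi^2}\iint\log|z-w|\,df(z)\,d\bar k(w).
\]
Apply this to $f\circ\phi^{-1}$ and $k\circ\phi^{-1}$, and change variables. The kernel becomes $\log|\phi(z)-\phi(w)|=\log|z-w|+L_\phi(z,w)$, which proves \eqref{gram}.
\end{proof}

By \eqref{gram} for $\phi$ and for $\phi^{-1}$, the map $T_\phi$ extends to a bounded automorphism of $H$. Therefore \eqref{gram} and the invariance of $[\ ,\ ]$ hold on all of $H$, and $H=W\oplus\overline W$, where $W=T_\phi H_+$ and $\overline W=T_\phi H_-$ is its conjugate.

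\begin{proposition}
The space $W$ is the graph of an operator $Z=Z_\phi$ satisfying \eqref{main}. This operator lies in $D_\infty$ and depends smoothly on $\phi$.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda_\phi$, and let $F=T_\phi f$ with $f\in H_+$. For every $k\in H$,
\[
\langle(I-2\Lambda)F,k\rangle=\langle f,T_\phi^{-1}k\rangle=[f,T_\phi^{-1}k]=[F,k]=\langle F_+-F_-,k\rangle .
\]
In other words,
\begin{equation}\label{key}
\Lambda F=F_-\quad\text{and}\quad(I-\Lambda)F=F_+\qquad(F\in W).
\end{equation}
So $I-\Lambda$ maps $W$ into $H_+$ and, by conjugation, $\overline W$ into $H_-$. But $I-2\Lambda\ge0$ by \eqref{gram}, so $I-\Lambda\ge\frac12$ is invertible on $H=W\oplus\overline W$. Both restrictions are therefore bijections. The inverse $R=(I-\Lambda)^{-1}$ sends $a\in H_+$ to the unique $F\in W$ with $F_+=a$. Write $F=a+Za$. Then $W$ is the graph of $Z$, and $R\bar a=\bar a+\overline Z\bar a$. This is \eqref{main}.

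The rest is read off from $R$. It is self-adjoint, so $Z^*=\overline Z$. It is bounded below by some $c>0$, so
\[
\langle(I-\overline ZZ)a,a\rangle=\langle R(a-Za),a-Za\rangle\ge c\|a\|^2 .
\]
Lastly $R-I=\Lambda(I-\Lambda)^{-1}$ is Hilbert--Schmidt, and is a smooth function of $\Lambda$ in that norm.
\end{proof}

We give $M$ its usual smooth structure, that of the set of diffeomorphisms fixing three chosen points.

\begin{corollary}
The rule $\Pi([\phi])=Z_\phi$ defines a smooth, injective, equivariant map $M\to D_\infty$.
\end{corollary}

\begin{proof}
By \eqref{main}, $Z_\phi=Z_\psi$ if and only if $\Lambda_\phi=\Lambda_\psi$. This means that $K=L_\phi-L_\psi$ has $\hat K(m,n)=0$ whenever $mn\ne0$, or equivalently that
\[
K(z_1,w_1)+K(z_2,w_2)-K(z_1,w_2)-K(z_2,w_1)\equiv0 .
\]
After exponentiation, this says exactly that $\chi=\phi\circ\psi^{-1}$ preserves the absolute values of cross-ratios. M\"obius maps do so. Conversely, suppose that $\chi$ does. Compose it with an element of $\Mob$ so that it fixes three points, and move these to $0,1,\infty$ on the extended real line. Then $|\chi(x)|=|x|$ and $|\chi(x)-1|=|x-1|$, so $\chi(x)=x$. Thus $\Pi$ is well defined and injective. It is smooth by the Proposition.

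By \eqref{key}, the block of $T_\psi$ from $H_+$ to $H_-$ is $\Lambda_\psi T_\psi|_{H_+}$. This block and its conjugate are Hilbert--Schmidt, so $T_\psi\in\Sp$. Equivariance is the identity $T_{\phi\circ\psi}H_+=T_\psi(T_\phi H_+)$.
\end{proof}

\section{$\Pi$ is holomorphic}

\begin{theorem}
At every point of $M$ the differential of the smooth map $\Pi$ is complex linear and injective. Thus $\Pi$ immerses $M$ holomorphically in $D_\infty$.
\end{theorem}

We recall the definition of $J$. A tangent vector at the origin of $M$ is a smooth real vector field $u\,\partial/\partial\theta$ with $\hat u(0)=\hat u(\pm1)=0$. It is determined by the coefficients $\hat u(-m)$, $m\ge2$, and $J$ multiplies each of these by $i$. Its right translate to $[\phi]$ is the velocity of $[\chi_t\circ\phi]$ at $t=0$, where $\chi_t$ is the flow of the field. We call this vector $u$ as well. Since $J$ and $g$ are right-invariant, their formulas in terms of $u$ are the same at every point.

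Fix $\phi$, and put $Z=Z_\phi$ and $a_p=(e_p\circ\phi)_+$ for $p\ge1$. By \eqref{key}, $a_p$ is the image of $e_p$ under the automorphism $(I-\Lambda_\phi)T_\phi$ of $H_+$. So the $a_p$ span a dense subspace of $H_+$, and the $\bar a_p$ span a dense subspace of $H_-$.

\begin{proposition}
At the point $[\phi]$,
\begin{equation}\label{der}
\langle d\Pi(u)\,a_p,\bar a_q\rangle=i\sqrt{pq}\;\hat u(-p-q)\qquad(p,q\ge1).
\end{equation}
\end{proposition}

\begin{proof}
Let a dot denote the derivative at $t=0$. The curve $F(t)=e_p\circ\chi_t\circ\phi$ is differentiable in $C^1$, hence in $H$, and $\dot F=(ue_p')\circ\phi$. Differentiating $Z_{\chi_t\circ\phi}F(t)_+=F(t)_-$ gives $\dot Za_p=\dot F_--Z\dot F_+$. Since $Z^*=\overline Z$ and $e_{-q}\circ\phi=\overline Z\bar a_q+\bar a_q$,
\[
\langle\dot Za_p,\bar a_q\rangle
=\langle\dot F_-,\bar a_q\rangle-\langle\dot F_+,\overline Z\bar a_q\rangle
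=-[\dot F,e_{-q}\circ\phi]=-[ue_p',e_{-q}].
\]
As $e_p'=i\sqrt p\,z^p$, the last expression equals $i\sqrt{pq}\,\hat u(-p-q)$.
\end{proof}

By density, the numbers \eqref{der} determine $d\Pi(u)$. They are multiplied by $i$ when $u$ is replaced by $Ju$, and they all vanish only if $u=0$. This proves the Theorem.

\section{$\Pi$ preserves the metrics}

The homogeneous K\"ahler metric of $M$ is canonical up to a constant factor. We take
\begin{equation}\label{g}
g(u,v)=\sum_{m\ge2}\frac{m^3-m}6\;\hat u(-m)\,\overline{\hat v(-m)} .
\end{equation}
This is formula (11) of \cite{N} divided by $6$, with the arguments ordered so that it is complex linear in the first. (With the scale printed there, the theorem below reads $\Pi^*h=g/6$.) Siegel's invariant metric \cite{Si}, which equals $\tr(X\overline Y)$ at the origin, is
\begin{equation}\label{h}
h_Z(X,Y)=\tr\bigl((I-Z\overline Z)^{-1}X\,(I-\overline ZZ)^{-1}\,\overline Y\bigr).
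\end{equation}

\begin{theorem}
$\Pi^*h=g$.
\end{theorem}

\begin{proof}
Keep the notation of \S2, and let $N=(I-\overline ZZ)^{-1/2}$. Then \eqref{h} is the Hilbert--Schmidt inner product of $\overline NXN$ and $\overline NYN$. Since
\[
\langle(I-\overline ZZ)a_p,a_q\rangle=[e_p\circ\phi,e_q\circ\phi]=[e_p,e_q]=\delta_{pq},
\]
the vectors $N^{-1}a_p$ form an orthonormal basis of $H_+$, and their conjugates form one of $H_-$. In these bases $\overline NXN$ has the entries $\langle Xa_p,\bar a_q\rangle$. So \eqref{der} gives
\[
h_Z\bigl(d\Pi(u),d\Pi(v)\bigr)=\sum_{p,q\ge1}pq\;\hat u(-p-q)\,\overline{\hat v(-p-q)} .
\]
This equals \eqref{g}, because $\sum_{p=1}^{m-1}p(m-p)=(m^3-m)/6$.
\end{proof}

The proof of Nag's theorem is complete.

\begin{remark}
At the origin $a_p=e_p$. So \eqref{der} also shows that the tangent space to $\Pi(M)$ there consists of the matrices $(i\sqrt{pq}\,c_{p+q})$ with $(c_m)_{m\ge2}$ rapidly decreasing. This is the infinitesimal Schottky theorem of \cite[\S5]{N}.
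\end{remark}

\section{$\Pi$ and $\Lambda_\phi$ in earlier work}

Nag \cite{N} takes from Segal \cite{Se} the inclusion of $\Diff$ in $\Sp$ and the description of $D_\infty$ as a homogeneous space. He gets injectivity from the argument principle, and computes the derivative at the origin inside a Grassmannian. The existence of that derivative in the Hilbert--Schmidt norm is not discussed there. The survey \cite{SS} credits the first complete proof of holomorphy to Takhtajan and Teo \cite{TT}, who identify $\Pi$ with a Grunsky operator by conformal welding. Liu and Shen \cite{LS} make this identification with Faber polynomials and then quote the holomorphy of the Grunsky map. Both papers treat spaces larger than $M$, which we do not.

In the present proof, \eqref{key} and its restatement \eqref{main} do the work of Segal's estimate, the inversion of the block $A$, the argument principle and the passage through welding. Neither the Grassmannian nor the homogeneity of $D_\infty$ is needed. We have kept the elementary part of Nag's argument: \eqref{der} is his derivative formula, written at an arbitrary point, and the final summation is his.

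The idea that a diffeomorphism changes the Hilbert transform by a smooth kernel is classical \cite[Chapter 6]{PS}. Nag and Sullivan \cite{NS} consider the corresponding change in the logarithmic kernel. The work closest to \S1 is that of Fan, Viklund and Wang \cite{FVW} on the Loewner energy. Their operator differs from ours in the sign of the off-diagonal blocks. For quasisymmetric $\phi$ they prove an identity equivalent to \eqref{gram}, the invertibility of $I-\Lambda_\phi$, and the fact that $\Lambda_\phi$ determines $[\phi]$. For symmetric $\phi$ they also diagonalize $I-\Lambda_\phi$ in terms of the Fredholm eigenvalues of the welded curve, which is a spectral form of \eqref{main}. Cai \cite{C} differentiates $\Lambda_\phi$ in the Hilbert--Schmidt norm and recovers the Weil--Petersson form from the derivative.

Given \eqref{gram}, formula \eqref{main} is an instance of the familiar Cayley transform between compatible complex structures and the Siegel disc, and its left side appears in \cite{LS}. We claim no priority for these ingredients. The contribution of this note is to derive \eqref{main} directly and to use it as the construction of $\Pi$, so that the theorem needs no function theory.

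\end{document}
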